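\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title[Laplace type operators on Zoll spheres]
{The counting function of Laplace type operators on Zoll spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Zoll sphere the eigenvalues of the Laplacian form clusters, and the size of the $k$-th cluster is eventually a polynomial in $k$. We prove that this polynomial is that of the round sphere in every dimension $d\geq4$, under an explicit curvature condition which includes strict quarter-pinching. The main step needs no curvature assumption. It expresses the Pontryagin classes of the manifold of geodesics, up to degree $2d-6$, through those of the negative bundle of the index form. We derive it from a $3$-adic integrality property of the equivariant $K$-theory of the free loop space.
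\end{abstract}

\maketitle

\section{Introduction}

Let $M=S^d$, $d\geq4$, and let $g$ be a Zoll metric on $M$, that is, a smooth metric all of whose unit speed geodesics are periodic with least period $2\pi$. Let $P=\Delta_g+q$ be a non-negative scalar operator of Laplace type with smooth real potential $q$. We write $\lambda_j^2$ for its eigenvalues and
\[
N(\lambda)=\#\{j:\lambda_j<\lambda\}
\]
for its counting function.

On a general closed manifold one has to mollify $N$ to obtain a complete asymptotic expansion. The coefficients of the mollified derivative are Wodzicki residues; see Li and Strohmaier (\cite{LS}) for operators of Dirac and Laplace type. On a Zoll manifold one can say much more about $N$ itself. Put $\nu_k=k+\frac{d-1}{2}$. By results of Duistermaat and Guillemin (\cite{DG}), Weinstein (\cite{W77}) and Colin de Verdi\`ere (\cite{CdV}), the spectrum of $P$ lies in a union of intervals
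\[
[\nu_k^2-C,\ \nu_k^2+C]\qquad(k=0,1,2,\ldots),
\]
and for large $k$ the number $\mu_k$ of eigenvalues in the $k$-th interval is a polynomial in $k$. For the round metric this number is
\begin{equation}\label{round}
\mu_k^0=\binom{k+d}{d}-\binom{k+d-2}{d}.
\end{equation}
Colin de Verdi\`ere's theorem raises the question whether $\mu_k=\mu_k^0$ for large $k$ on every Zoll sphere.

The question is topological. Let $\G=SM/S^1$ be the manifold of oriented geodesics and let $\omega\in H^2(\G;\Z)$ be the Euler class of $SM\to\G$. Orient $\G$ so that $\int_\G\omega^{d-1}>0$. The Riemann--Roch formula of Boutet de Monvel and Guillemin (\cite{BdM,BG}) takes the form
\begin{equation}\label{RR}
\mu_k=\int_\G e^{\nu_k\omega}\,\widehat A(\G)\qquad(k\gg0)
\end{equation}
(see Section \ref{sec2}). The leading coefficient is a multiple of the volume of $g$. Weinstein (\cite{W74}) for even $d$ and Yang (\cite{Yang}) for odd $d$ showed that it has the round value, that is,
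\begin{equation}\label{vol}
\int_\G\omega^{d-1}=2.
\end{equation}
The other coefficients involve the Pontryagin classes of $\G$. They have the round values if $g$ can be joined to the round metric by a path of Zoll metrics, but such a path is not known to exist in general. Nor are Pontryagin classes homotopy invariants: orbit spaces of free circle actions on homotopy spheres already realize infinitely many values (\cite{Hsiang}). We refer to \cite{CGK,Zelditch} for further work on Zoll clusters.

We now state our results. For a geodesic $\gamma$ let $K_\gamma=R(\cdot,\gamma')\gamma'$ be the curvature endomorphism of its normal bundle.

\begin{theorem}\label{thmA}
Suppose that for every geodesic $\gamma$ there are numbers $0\leq a\leq b$ such that
\begin{equation}\label{pinch}
a^2\leq K_\gamma\leq b^2\qquad\text{and}\qquad b-a<1.
\end{equation}
Then the total Pontryagin class of $\G$ is
\begin{equation}\label{pG}
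p(\G)=\frac{(1+\omega^2)^{d+1}}{1+4\omega^2},
\end{equation}
and $\mu_k=\mu_k^0$ for all large $k$. In particular, there is an integer $c$ such that
\[
N(\nu_k+\tfrac12)=\binom{k+d}{d}+\binom{k+d-1}{d}+c\qquad(k\gg0).
\]
\end{theorem}

Condition (\ref{pinch}) does not depend on the dimension. It holds if $g$ is strictly quarter-pinched, and also if the sectional curvature lies in $(\frac14,\frac94)$; see Example \ref{ex}.

The main step holds for all Zoll metrics. The negative spaces of the index forms of the prime closed geodesics form a real vector bundle $V$ of rank $d-1$ over $\G$.

\begin{theorem}\label{thmB}
For every Zoll metric on $S^d$ the identity
\[
p(\G)\,p(V)^2=\frac{(1+\omega^2)^{d-1}}{1+4\omega^2}
\]
holds in all degrees $\leq 2d-6$.
\end{theorem}

Since $\dim\G=2d-2$, only the highest Pontryagin class is left out. It can be recovered from the Euler characteristic, which gives the following criterion.

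\begin{theorem}\label{thmC}
If a Zoll metric on $S^d$ satisfies $p(V)=(1+\omega^2)^{-1}$, then all conclusions of Theorem \ref{thmA} hold.
\end{theorem}

We have not been able to determine $p(V)$ without a curvature assumption. Thus the question above is answered here under (\ref{pinch}), while in general it is only reduced to a question about $V$.

Let us describe the proof of Theorem \ref{thmB}. The free loop space $\Lambda$ of $M$, with its circle action, does not depend on the metric. A Zoll metric filters it by the number $m$ of iterations, and the negative bundle at level $m$ is built from $V$ and one complex bundle $W$ over $\G$. We write down an explicit class in the equivariant $K$-theory of $(\Lambda,M)$ which vanishes below level $m$, and compute it at level $m$ in terms of $\ch(W)$. If $\ch(W)$ differed from its round value, then for $m=3^s$ the integrality of this class would keep the numbers
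\[
\frac1{m^2}\sum_{0<j<m,\ 3\nmid j}j^{-i}
\]
$3$-adically bounded for some even $i\geq2$. They are unbounded.

Several ingredients have precedents. The splitting of the negative bundles of iterates is Bott's (\cite{Bott}). Reznikov (\cite{Rez}) used loop spaces to compute volumes of Zoll manifolds, and Radeschi and Wilking (\cite{RW}) used the equivariant cohomology of $\Lambda$ and these bundles in their work on the Berger conjecture. Restricting Pontryagin classes by integrality in equivariant $K$-theory goes back to Petrie (\cite{Petrie}). Our expansions at roots of unity resemble those in quantum $K$-theory (\cite{GT}). The sums above approximate $3$-adic zeta values, which also occur in the $p$-adic Gamma class studied by Bai, Pomerleano and Seidel (\cite{BPS}). For the interplay of holonomy, index and pinching see \cite{BTZ}.

The paper is organized as follows.

Section \ref{sec2} computes the cohomology of $\G$ and constructs the bundle $W$.

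Section \ref{sec3} extracts from the equivariant cohomology of $\Lambda$ a sequence of numbers which does not depend on the metric.

Section \ref{sec4} passes to $K$-theory and proves Theorem \ref{thmB}.

Section \ref{sec5} proves Theorems \ref{thmA} and \ref{thmC} and gives examples.

The following conventions are used throughout.
\begin{itemize}
\item $r=d-1$, so that $r\geq3$ and $\dim\G=2r$.
\item $\T=\R/2\pi\Z$ is identified with the unit circle, $t$ is its standard character, and $u=c_1(t)\in H^2_\T(\mathrm{pt};\Z)$.
\item $\T$ acts on $SM$ by the geodesic flow. We write $L$ for the line bundle over $\G$ induced by $t$, and fix the sign of $\omega$ by $\omega=c_1(L)$.
\item A superscript $0$ refers to the round metric. Polynomials in $\omega$ and in $\omega^0$ are identified.
\end{itemize}

\section{The manifold of geodesics}\label{sec2}

\subsection{Cohomology}

The tangent space $T_\gamma\G$ is the space of normal Jacobi fields along $\gamma$. The Wronskian
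\[
\Omega(J_1,J_2)=\langle J_1,J_2'\rangle-\langle J_1',J_2\rangle
\]
is a symplectic form on $\G$ whose class is a universal non-zero multiple of $\omega$ (see \cite[Chapter 2]{Besse}).

\begin{Proposition}\label{cohom}
The group $H^*(\G;\Z)$ is torsion free and lies in even degrees, and $H^2(\G;\Z)=\Z\omega$. Its rank $\chi$ is $d$ for even $d$ and $d+1$ for odd $d$. The Pontryagin classes of $\G$ and of $V$ lie in the subring $\Q[\omega]/(\omega^{r+1})$ of $H^*(\G;\Q)$.
\end{Proposition}

\begin{proof}
The Stiefel manifold $SM$ is $(r-1)$-connected, and $H^r(SM;\Z)$ is $\Z$ for even $r$ and $0$ for odd $r$. By the Gysin sequence, $H^*(\G;\Z)$ agrees with $\Z[\omega]$ in degrees $\leq r$, except for one additional summand $\Z$ in degree $r$ when $r$ is even. Poincar\'e duality gives the first two assertions.

Let $\sigma$ be the involution of $\G$ which reverses geodesics. Then $\sigma^*\omega=-\omega$, and the Pontryagin classes in question are $\sigma$-invariant. For odd $r$ the powers of $\omega$ span $H^*(\G;\Q)$. For even $r$ we complete them to a basis by a class $e$ of degree $r$ with $\omega e=0$. It is unique up to scale and has non-zero pull-back to $SM$. The map $v\mapsto-v$ has degree $-1$ on the fibres $S^r$ of $SM$, so $\sigma^*e=-e$. Hence invariant classes do not involve $e$.
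\end{proof}

Let us explain how (\ref{RR}) follows from the literature. By \cite{BdM,BG}, for large $k$ the number $\mu_k$ is the Riemann--Roch number of the $(k+k_0)$-th power of the prequantum line bundle of $\G$, for a fixed integer $k_0$. Since $c_1(\G)$ is a multiple of $\omega$, this number is $\int_\G e^{(\nu_k+c_0)\omega}\widehat A(\G)$ for a constant $c_0$. With our orientation convention the integral is independent of the sign of $\omega$. By \cite{CdV} the coefficient of $\nu_k^{d-2}$ vanishes, so $c_0=0$.

\subsection{Index bundles}

For $z\in SM$ let $\gamma_z$ be the geodesic with initial vector $z$, and let $\mathscr H_z$ be the space of $2\pi$-periodic complex normal fields of class $H^1$ along $\gamma_z$. Translation of the parameter makes $\mathscr H$ a $\T$-equivariant Hilbert bundle, so it descends to $\G$. For $\theta\in\R$ consider the invariant hermitian form
\[
I_\theta(X)=\int_0^{2\pi}\big(|X'+\mathrm i\theta X|^2-\langle K_{\gamma_z}X,X\rangle\big)\,ds .
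\]
This is the index form of the quasi-periodic field $e^{\mathrm i\theta s}X(s)$.

All normal Jacobi fields are $2\pi$-periodic. Hence the null bundle of $I_0$ is $T\G\otimes\C$. Its negative bundle is $V_\C=V\otimes\C$, which has rank $r$ by the Bott--Samelson theorem (see \cite[Chapter 7]{Besse}, \cite{RW}). For $0<\theta<1$ the form $I_\theta$ is non-degenerate, so the isomorphism class of its negative bundle does not depend on $\theta$. We call this bundle $W$.

Choose a complex structure $\mathcal J$ on $T\G$ compatible with $\Omega$, and put
\[
T=\{J-\mathrm i\mathcal JJ:J\in T\G\}\cong(T\G,\mathcal J).
\]

\begin{Proposition}\label{propW}
We have
\begin{equation}\label{W}
W\cong V_\C\oplus T,\qquad \overline W\cong W\otimes L .
\end{equation}
Consequently $W$ has rank $2r$, and $e^{\omega/2}\ch(W)$ is an even polynomial in $\omega$.
\end{Proposition}

\begin{proof}
Write $I_\theta(X)=I_0(X)+\theta\,\mathfrak h(X)+\theta^2\|X\|_{L^2}^2$. For real Jacobi fields $J_1,J_2$ we have $\mathfrak h(J_1+\mathrm iJ_2)=4\pi\Omega(J_1,J_2)$. So $\mathfrak h$ is negative definite on $T$ and positive definite on $\overline T$. For small $\theta>0$ the form $I_\theta$ is therefore negative definite on $V_\C\oplus T$, and positive definite on the sum of $\overline T$ and the positive space of $I_0$. This gives the first isomorphism.

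The antilinear map $X\mapsto e^{-\mathrm is}\overline X$ carries $I_\theta$ to $I_{1-\theta}$, and translations act on the function $e^{-\mathrm is}$ by $t^{-1}$. This gives the second. Combining the two,
\begin{equation}\label{WW}
2\cosh(\omega/2)\cdot e^{\omega/2}\ch(W)=\ch(W\oplus\overline W)=2\,\ch(V_\C)+\ch(T\G\otimes\C).
\end{equation}
The right hand side is an even polynomial in $\omega$ by Proposition \ref{cohom}.
\end{proof}

\begin{example}[The round sphere]\label{exround}
Let $\Pi$ be the bundle of planes in $\R^{d+1}$ spanned by the great circles. It is isomorphic to the underlying real bundle $L_\R$ of $L$. The bundle $V^0=\Pi^\perp$ consists of the constant normal fields, and the Jacobi fields are spanned by their products with $\cos s$ and $\sin s$. Thus in $K(\G^0)$
\[
V^0_\C=d+1-L-L^{-1},\qquad T\G^0\otimes\C=V^0_\C\,(L+L^{-1}).
\]
Hence $p(V^0)=(1+\omega^2)^{-1}$, and $p(\G^0)$ is given by (\ref{pG}).
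\end{example}

\section{The free loop space I: equivariant cohomology}\label{sec3}

\subsection{The Morse filtration}

Let $\Lambda=H^1(\T,M)$, with $\T$ acting by translation of the parameter. We identify $M$ with the constant loops and put
\[
\ell(\gamma)=\Big(\frac1{2\pi}\int_0^{2\pi}|\gamma'|^2ds\Big)^{1/2},\qquad \Lambda_m=\{\ell\leq m+\tfrac12\}.
\]
The function $\ell^2$ is Morse--Bott. Its critical manifolds are $M$ and
\[
C_m=\{s\mapsto\gamma_z(ms):z\in SM\}\qquad(m\geq1).
\]
Here $C_m$ is a copy of $SM$ on which $\T$ acts with speed $m$. Bundles over $\G$ will be pulled back to equivariant bundles over $C_m$ without change of notation. Then $L=t^m$ and $\omega=mu$ on $C_m$.

Let $E_m$ be the negative bundle of $C_m$. Every complex normal field along $\gamma_z(ms)$ is uniquely of the form $\sum_{j=0}^{m-1}e^{\mathrm ijs}X_j(ms)$ with $X_j\in\mathscr H_z$, and its index form is $m^2\sum_jI_{j/m}(X_j)$. So, equivariantly,
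\begin{equation}\label{Em}
E_m\otimes\C\cong V_\C\oplus\bigoplus_{j=1}^{m-1}Wt^j ,
\end{equation}
and $E_m$ has rank $(2m-1)r$. Conjugation exchanges the summands $j$ and $m-j$. Hence, as real equivariant bundles,
\begin{equation}\label{Emodd}
E_m\cong V\oplus\bigoplus_{0<j<m/2}Wt^j\qquad(m\text{ odd}).
\end{equation}

By equivariant Morse theory (see \cite{Hingston}), $\Lambda_0$ retracts to $M$, and up to equivariant homotopy $\Lambda_m$ arises from $\Lambda_{m-1}$ by attaching the disc bundle of $E_m$. So each $\Lambda_m$ has a compact equivariant model, on which we take $K$-groups. Since $C_m$ is $2$-connected, $E_m$ is orientable and spin.

We also need the fixed sets. Let $\zeta\in\T$ have order $n$. The $n$-fold iteration map identifies $\Lambda$ with $\Lambda^\zeta$ and multiplies $\ell$ by $n$. Thus
\begin{equation}\label{fixed}
\Lambda_m^\zeta\simeq\Lambda_{\lfloor m/n\rfloor},
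\end{equation}
where $\T$ acts on the right hand side through its $n$-th power. In rational equivariant cohomology this has the effect of replacing $u$ by $nu$.

\subsection{Numbers independent of the metric}

Let $U_m$ be the Thom class of $E_m$ in equivariant cohomology.

\begin{Proposition}\label{HT}
We have
\[
H^*_\T(\Lambda_m,\Lambda_{m-1};\Z)=\frac{H^*(\G;\Z)[u]}{(mu-\omega)}\cdot U_m ,
\]
and the sequence
\[
0\to H^*_\T(\Lambda_m,\Lambda_{m-1};\Z)\to H^*_\T(\Lambda_m,M;\Z)\to H^*_\T(\Lambda_{m-1},M;\Z)\to0
\]
is exact. Moreover $H^*_\T(\Lambda_m,M;\Q)$ vanishes in degrees $>(2m+1)r$.
\end{Proposition}

\begin{proof}
The Borel construction of $C_m$ is a circle bundle over $\G\times B\T$ with Euler class $\pm(mu-\omega)$. By Proposition \ref{cohom} this class is not a zero divisor. The Gysin sequence and the Thom isomorphism give the first assertion. All these groups lie in degrees congruent to $r$ modulo $2$, so the connecting maps of the triples $(\Lambda_m,\Lambda_{m-1},M)$ vanish. Rationally the $k$-th group is $H^*(\G;\Q)U_k$, whose top degree is $(2k+1)r$.
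\end{proof}

Let $\beta\in H^{d+1}_\T(\Lambda,M;\Z)$ be the coboundary of a generator of $H^d(M;\Z)\subset H^d_\T(M;\Z)$. The class $u^{(m-1)r}\beta$ has degree $(2m-1)r+2$. By Proposition \ref{HT}, in this degree $H^*_\T(\Lambda_m,M;\Q)$ has the basis $uU_m$. So there is a rational number $\alpha_m$ with
\begin{equation}\label{alpha}
u^{(m-1)r}\beta=\alpha_m\,uU_m\qquad\text{in }H^*_\T(\Lambda_m,M;\Q).
\end{equation}

\begin{Proposition}\label{propalpha}
The number $|\alpha_m|$ does not depend on the Zoll metric, and $|\alpha_1|=1$.
\end{Proposition}

\begin{proof}
Put $D=(2m-1)r+2$. The higher levels start in degree $(2m+1)r>D+1$, so $H^D_\T(\Lambda,M;\Z)=H^D_\T(\Lambda_m,M;\Z)$. Level $m$ contributes the subgroup $\Z\,uU_m$, because $H^2(\G;\Z)=\Z\omega$ and $\omega=mu$.

A level $k<m$ contributes the cokernel of $ku-\omega$ between two consecutive graded pieces of $H^*(\G;\Z)[u]$ of degrees $\geq2r$. Setting $u=1$ identifies both pieces with $H^*(\G;\Z)$. As $\omega$ is nilpotent, the cokernel has order $k^\chi$.

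Thus $\Z\,uU_m$ has index $((m-1)!)^\chi$ in $H^D_\T(\Lambda,M;\Z)$. The subgroup generated by $u^{(m-1)r}\beta$ then has index $|\alpha_m|\,((m-1)!)^\chi$ if $\alpha_m\neq0$, and infinite index otherwise. This index and $\chi$ do not depend on the metric.

We compute $\alpha_1$ for the unit sphere in $\R^{d+1}$. Let $F:\Lambda\to\R^{d+1}$ send a loop to its mean value. This map is $\T$-invariant and restricts to the inclusion on $M$. So it pulls the Thom class of $\R^{d+1}$ back to $\pm\beta$. By Wirtinger's inequality $F\neq0$ on $\{\ell<1\}$. On $C_1$ we have $F=0$, and $dF$ maps $E_1=\Pi^\perp$ injectively with cokernel $\Pi$. The pull-back is therefore $\pm U_1$ times the Euler class of $\Pi$, that is, $\pm uU_1$.
\end{proof}

\section{The free loop space II: equivariant $K$-theory}\label{sec4}

\subsection{Chern characters at roots of unity}

Let $(X,Y)$ be a compact $\T$-pair and let $\zeta\in\T$. Over $X^\zeta$ an equivariant bundle splits into eigenbundles $F_\theta$ of $\zeta$. Assigning to it $\sum_\theta\theta\,\ch_\T(F_\theta)$ defines the usual map
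\[
\ch_\zeta:K^*_\T(X,Y)\to\prod_kH^k_\T(X^\zeta,Y^\zeta;\C)
\]
(cf.\ \cite{AS}). It is natural and multiplicative, commutes with coboundaries, and sends $t$ to $\zeta e^u$.

Decomposing bundles over $C_m$ under the isotropy group $\Z/m$ gives
\begin{equation}\label{KC}
K_\T(C_m)=\bigoplus_{h=0}^{m-1}K(\G)\,t^h,\qquad
\ch_\zeta\Big(\sum_h\xi_ht^h\Big)=\sum_h\zeta^he^{h\omega/m}\ch(\xi_h)
\end{equation}
for $\zeta^m=1$. By Proposition \ref{cohom} the group $K(\G)$ is torsion free. So the maps $\ch_\zeta$ with $\zeta^m=1$ are jointly injective on $K_\T(C_m)$.

A circle action on a spin bundle lifts to a $\mathrm{Spin}^c$ structure. Indeed, the action of the double cover lifts to the spin structure, and one twists by a character of the double cover. Hence $E_m$ has a Thom class $\Theta_m$ in $K_\T$ (\cite{Atiyah}). Since $(2m-1)r\equiv d+1$ modulo $2$,
\[
K_\T^{d+1}(\Lambda_m,\Lambda_{m-1})=K_\T(C_m)\,\Theta_m .
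\]
If $\zeta$ has order $n$ dividing $m$, then under (\ref{fixed}) the class $\ch_\zeta(\Theta_m)$ is an invertible multiple of $U_{m/n}$.

For odd $m$ we make a specific choice. Since $H^3(\G;\Z)=0$, the bundle $V$ has a $\mathrm{Spin}^c$ structure over $\G$, which we fix. The Chern character of its Thom class is $\tau$ times the cohomological Thom class, where $\tau\in1+\omega\Q[\omega]$ by Proposition \ref{cohom}. Let $\Theta_m$ be the product of this Thom class with those of the complex bundles in (\ref{Emodd}), normalized to restrict to $\lambda_{-1}(Wt^j)$ on the zero section. Put
\[
g_\theta(y)=1-\theta e^y\quad(\theta\neq1),\qquad g_1(y)=\frac{1-e^y}{y}.
\]
Then, with $w$ running through the Chern roots of $W$,
\begin{equation}\label{chTheta}
\ch_\zeta(\Theta_m)=\pm\,\tau\prod_{0<j<m/2}\ \prod_wg_{\zeta^j}(ju+w)\cdot U_{m/n}.
\end{equation}

\subsection{An integral class}

Put $\delta_l=((l-1)!)^r\alpha_l/l$.

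\begin{Proposition}\label{propxi}
For every odd $m$ there is $\xi_m\in K_\T(C_m)$ such that, for every $\zeta$ of order $n$ dividing $m$,
\begin{equation}\label{xi}
\ch_\zeta(\xi_m)=\pm\,\frac{\delta_{m/n}\,\omega}{\tau}\cdot
\frac{\prod_{0<j<m}g_{\zeta^j}(j\omega/m)^r}{\prod_{0<j<m/2}\prod_wg_{\zeta^j}(j\omega/m+w)} .
\end{equation}
The sign may depend on $\zeta$.
\end{Proposition}

\begin{proof}
Let $\beta^K\in K_\T^{d+1}(\Lambda_m,M)$ be the coboundary of a generator of $\widetilde K^d(S^d)$, and put
\[
y=\prod_{0<j<m}(1-t^j)^r\cdot\beta^K .
\]
Let $\zeta$ have finite order $n$ and put $l'=\lfloor(m-1)/n\rfloor$. We have $\ch_\zeta(\beta^K)=\pm\beta$, and $l'$ of the factors $1-\zeta^je^{ju}$ are divisible by $u$. So $\ch_\zeta(y)$ is a multiple of $u^{l'r}\beta$, which has degree $(2l'+1)r+2$. By (\ref{fixed}) and Proposition \ref{HT} it vanishes on $(\Lambda_{m-1}^\zeta,M)$.

We deduce by induction on $k\leq m-1$ that $y$ vanishes on $(\Lambda_k,M)$. This is clear for $k=0$. If it holds for $k-1$, then the restriction of $y$ to $(\Lambda_k,M)$ is the image of some $\xi\Theta_k$. For $\zeta^k=1$, the previous paragraph and the injectivity in Proposition \ref{HT} give $\ch_\zeta(\xi)\,\ch_\zeta(\Theta_k)=0$. Hence all $\ch_\zeta(\xi)$ vanish, and $\xi=0$.

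So $y$ is the image of $\xi_m\Theta_m$ for some $\xi_m$. Now let $n$ divide $m$ and put $l=m/n$. Using (\ref{alpha}) on the fixed set, where $u$ is replaced by $nu$, we get
\[
\prod_{0<j<m,\ n\mid j}(ju)^r\cdot\beta=((l-1)!)^r(nu)^{(l-1)r}\beta=((l-1)!)^r\alpha_l\,nu\,U_l=\delta_l\,\omega\,U_l .
\]
Therefore $\ch_\zeta(y)=\pm\delta_l\,\omega\prod_{0<j<m}g_{\zeta^j}(ju)^r\,U_l$. Dividing by (\ref{chTheta}) and putting $u=\omega/m$ gives (\ref{xi}).
\end{proof}

From now on $m=3^s$ with $s\geq1$. Let
\[
\mathcal R=\Q[\omega]/(\omega^r),\qquad \mathcal R_m=\mathcal R[t]/(t^m-e^\omega).
\]
For $\zeta^m=1$ and $x\in\mathcal R_m$ we write $x(\zeta)\in\mathcal R\otimes\C$ for the value of $x$ at $t=\zeta e^{\omega/m}$. The coordinates of $x$ are its coefficients in the basis $\omega^it^h$ ($0\leq i<r$, $0\leq h<m$).

\begin{Proposition}\label{propeta}
There are $\eta_m\in\mathcal R_m$, with coordinates $3$-adically bounded uniformly in $m=3^s$, such that
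\begin{equation}\label{eta}
\eta_m(\zeta)=\prod_{0<j<m/2}\left(\frac{\prod_{w^0}g_{\zeta^j}(j\omega/m+w^0)}{\prod_{w}g_{\zeta^j}(j\omega/m+w)}\right)^2\qquad(\zeta^m=1).
\end{equation}
\end{Proposition}

\begin{proof}
Let $K'\subset K(\G)$ be the subgroup of classes whose Chern character lies in $\omega\Q[\omega]$. For $\xi\in K'$ the quotient $\ch(\xi)/\omega$ is a well defined element of $\mathcal R$. Its constant term $c_1(\xi)/\omega$ is an integer.

Write $\xi_m=\sum_h\xi_{m,h}t^h$. By (\ref{KC}) and (\ref{xi}) every $\xi_{m,h}$ lies in $K'$. Put
\[
x_m=\sum_h\frac{\ch(\xi_{m,h})}{\omega}\,t^h\in\mathcal R_m .
\]
Then $x_m(\zeta)$ is the right hand side of (\ref{xi}) without the factor $\omega$. Define $x_m^0$ in the same way for the round metric.

The group $K'$ and its round counterpart are finitely generated. So for a sufficiently large integer $c_1$, independent of $m$, the ring
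\[
\mathcal O=\Z_3[3^{-c_1}\omega]\subset\mathcal R\otimes\Q_3
\]
contains $e^\omega$, $\tau$, $\tau^0$ and all the quotients $\ch(\xi)/\omega$ for both metrics. Thus $x_m$ and $x_m^0$ lie in $\mathcal O_m=\mathcal O[t]/(t^m-e^\omega)$. This is a finite $\Z_3$-algebra. Its quotient by $3$ and by the nilpotent element $3^{-c_1}\omega$ is $\mathbb F_3[t]/(t-1)^m$, so it is a local ring.

We claim that $x_m$ is a unit of $\mathcal O_m$. Setting $\omega=0$ in $x_m$ gives an element $\bar x\in\Z[t]/(t^m-1)$. If $\zeta$ has order exactly $m$, then (\ref{xi}) and $|\delta_1|=1$ give
\[
\bar x(\zeta)=\pm\prod_{0<j<m/2}\Big(\frac{1-\zeta^{-j}}{1-\zeta^j}\Big)^r,
\]
which is a power of $\zeta$ up to sign. Since $\Z[\zeta]/(1-\zeta)=\mathbb F_3$, it follows that $\bar x(1)\equiv\pm1$ modulo $3$. This proves the claim.

Likewise $x_m^0$ is a unit, and so are $\tau$ and $\tau^0$. Hence
\[
\eta_m=\Big(\frac{\tau\,x_m}{\tau^0x_m^0}\Big)^2
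\]
lies in $\mathcal R_m\cap\mathcal O_m$, and its coordinates are uniformly bounded. In $\eta_m(\zeta)$ the signs disappear, and the constants $\delta_{m/n}$ cancel by Proposition \ref{propalpha}. This gives (\ref{eta}).
\end{proof}

\subsection{A $3$-adic estimate}

Put $f_\theta=\log g_\theta$; only its derivatives will be used. For $m=3^s$ and $l\geq2$ let
\[
D_l(j)=\frac1m\sum_{\zeta^m=1}\zeta^{-1}f^{(l)}_{\zeta^j}(0).
\]

\begin{lemma}\label{lemma3}
For every even $i\geq2$ the numbers
\[
S_m=\sum_{0<j<m}\Big[\Big(\frac jm-\frac12\Big)D_{i+1}(j)-\frac1mD_i(j)\Big]
\]
are rational, and they are $3$-adically unbounded as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $B_l$ be the Bernoulli polynomials. For $\theta^m=1$,
\[
\frac1{\theta e^y-1}=\sum_{h=0}^{m-1}\frac{\theta^he^{hy}}{e^{my}-1}
=\sum_{h=0}^{m-1}\theta^h\sum_{l\geq0}B_l\Big(\frac hm\Big)\frac{(my)^{l-1}}{l!}.
\]
The left hand side is $f_\theta'(y)-1$ if $\theta\neq1$, and $f_1'(y)-1+1/y$ if $\theta=1$. In both cases
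\[
f_\theta^{(l)}(0)=\frac{m^{l-1}}{l}\sum_{h=0}^{m-1}\theta^hB_l\Big(\frac hm\Big)\qquad(l\geq2).
\]
So $D_l(j)=0$ if $3\mid j$. Otherwise $D_l(j)=m^{l-1}B_l(h/m)/l$, where $0<h<m$ is the inverse of $j$ modulo $m$. Writing $\sum'$ for the sum over these pairs $(j,h)$, we obtain
\[
m^2S_m={\sum}'\Big[\Big(j-\frac m2\Big)\frac{m^{i+1}B_{i+1}(h/m)}{i+1}-\frac{m^iB_i(h/m)}{i}\Big].
\]

Let $O(m^2)$ denote $m^2$ times a number whose $3$-adic absolute value is bounded in terms of $i$ alone. By the ultrametric inequality, any sum of such terms is again $O(m^2)$. From $m^lB_l(h/m)=h^l-\frac l2mh^{l-1}+O(m^2)$ we get
\[
m^2S_m={\sum}'\Big[\frac{jh^{i+1}}{i+1}-\frac{h^i}{i}\Big]
+\frac m2{\sum}'\Big[h^{i-1}-jh^i-\frac{h^{i+1}}{i+1}\Big]+O(m^2).
\]
We have $jh^i\equiv h^{i-1}$ modulo $m$. Also $\sum'h^{i+1}\equiv0$ modulo $m$, by the symmetry $h\mapsto m-h$. So the second term is $O(m^2)$. In the first term write $jh=1+mk$. Then
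\[
\frac{jh^{i+1}}{i+1}-\frac{h^i}{i}=-\frac{h^i(1-imk)}{i(i+1)}=-\frac{j^{-i}}{i(i+1)}+O(m^2),
\]
because $j^{-i}=h^i(1+mk)^{-i}$. Consequently
\begin{equation}\label{Sm}
m^2S_m=-\frac1{i(i+1)}{\sum}'j^{-i}+O(m^2).
\end{equation}

Finally,
\[
{\sum}'j^{-i}\equiv{\sum}'h^i\equiv2\cdot3^{s-1}\pmod{3^s}.
\]
For $s=1$ this holds because $i$ is even. It follows for all $s$ by induction, since $\sum_{k=0}^2(h+3^sk)^i\equiv3h^i$ modulo $3^{s+1}$. So the sum in (\ref{Sm}) has valuation $s-1$, and $S_m$ has valuation at most $-s-1$ for large $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $i_0$ be the even one of the numbers $r-1$ and $r$.

\begin{Proposition}\label{main}
For every Zoll metric on $S^d$ there is $\varepsilon\in\Q$ such that
\[
e^{\omega/2}\big(\ch(W)-\ch(W^0)\big)=\varepsilon\,\omega^{i_0}.
\]
\end{Proposition}

\begin{proof}
By Proposition \ref{propW} the left hand side equals $\sum_i\varepsilon_i\omega^i$, with $i$ even and $2\leq i\leq r$. We have to show that $\varepsilon_i=0$ for $i\leq r-2$.

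In (\ref{eta}) write $j\omega/m+w=(\frac jm-\frac12)\omega+(w+\frac\omega2)$, take logarithms, and expand in powers of $w+\frac\omega2$. This gives
\[
\log\eta_m(\zeta)=-2\sum_i\varepsilon_i\omega^i\sum_{0<j<m/2}f^{(i)}_{\zeta^j}\Big(\Big(\frac jm-\frac12\Big)\omega\Big).
\]
The function $g_{1/\theta}(-y)$ is a constant multiple of $e^{-y}g_\theta(y)$. So $f^{(i)}_{1/\theta}(-y)=f^{(i)}_\theta(y)$ for even $i\geq2$, and $2\sum_{0<j<m/2}$ may be replaced by $\sum_{0<j<m}$.

Let $i$ be the least index with $\varepsilon_i\neq0$, and suppose that $i\leq r-2$. Then $\omega^{i+1}\neq0$ in $\mathcal R$, and modulo $\omega^{i+2}$
\[
\eta_m(\zeta)\equiv1-\varepsilon_i\omega^i\sum_{0<j<m}\Big[f^{(i)}_{\zeta^j}(0)+\Big(\frac jm-\frac12\Big)\omega f^{(i+1)}_{\zeta^j}(0)\Big].
\]
The coefficient of $t$ in $\eta_m$ is
\[
e^{-\omega/m}\cdot\frac1m\sum_{\zeta^m=1}\zeta^{-1}\eta_m(\zeta).
\]
Hence the coordinate of $\eta_m$ at $\omega^{i+1}t$ is $-\varepsilon_iS_m$. It is bounded by Proposition \ref{propeta} and unbounded by Lemma \ref{lemma3}, a contradiction.
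\end{proof}

By Proposition \ref{main} and (\ref{WW}), the Chern character of $(T\G\oplus V\oplus V)\otimes\C$ has its round value in degrees $\leq2(r-2)=2d-6$. So does $p(\G)p(V)^2$, and Example \ref{exround} completes the proof of Theorem \ref{thmB}.

\section{Zoll spheres with round multiplicities}\label{sec5}

\subsection{The highest class}

\begin{lemma}\label{top}
Suppose that $\ch(T)-\ch(T^0)=\varepsilon\,\omega^{i_0}(1-\kappa\omega)$ with $\varepsilon\in\Q$ and $\kappa\leq1$. Then $\varepsilon=0$, and all conclusions of Theorem \ref{thmA} hold.
\end{lemma}

\begin{proof}
The class $c_r(T)$ is the Euler class of $\G$ for the orientation $\Omega^r$. By Proposition \ref{cohom} and (\ref{vol}), it is the same multiple of $\omega^r$ as $c_r(T^0)$. Recall that
\[
\log c(T)=\sum_{i\geq1}(-1)^{i-1}(i-1)!\,\ch_i(T).
\]
If $r$ is even, then $i_0=r$ and $c_r(T)-c_r(T^0)=-(r-1)!\,\varepsilon\,\omega^r$.

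If $r$ is odd, then $i_0=r-1\geq2$. By (\ref{W}) we have $c_1(T^0)=c_1(W^0)=-r\omega$, and so
\[
c_r(T)-c_r(T^0)=(r-2)!\,\big(r-(r-1)\kappa\big)\,\varepsilon\,\omega^r .
\]
In both cases $\varepsilon=0$. Thus $p(\G)$ is given by (\ref{pG}). By (\ref{RR}) and (\ref{vol}) we get $\mu_k=\mu_k^0$ for large $k$, and summing (\ref{round}) gives the formula for $N(\nu_k+\frac12)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The hypothesis says that $\ch(V_\C)=\ch(V_\C^0)$. By (\ref{W}) and Proposition \ref{main},
\[
\ch(T)-\ch(T^0)=\varepsilon\,\omega^{i_0}e^{-\omega/2}=\varepsilon\,\omega^{i_0}(1-\omega/2).
\]
So Lemma \ref{top} applies.
\end{proof}

\subsection{Curvature and holonomy}

The curvature condition is used only in the next proposition, which gives a second relation between $V$ and $T\G$.

\begin{Proposition}\label{hol}
If (\ref{pinch}) holds, then $V\oplus T\G\cong V\oplus(V\otimes_\R L_\R)$.
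\end{Proposition}

\begin{proof}
Fix a geodesic $\gamma$. Let $e^{2\pi\mathrm i\theta_1},\ldots,e^{2\pi\mathrm i\theta_r}$, with $|\theta_l|\leq\frac12$, be the eigenvalues of the holonomy of its normal bundle, and put $\vartheta=\max_l|\theta_l|$. The operator $X\mapsto-X''$ on periodic normal fields has the eigenvalues $(k-\theta_l)^2$, $k\in\Z$. If we list them as $\rho_1\leq\rho_2\leq\cdots$, then
\[
\rho_r=\vartheta^2,\quad\rho_{r+1}=(1-\vartheta)^2,\quad\rho_{3r}=(1+\vartheta)^2,\quad\rho_{3r+1}=(2-\vartheta)^2 .
\]
By the min-max principle the $j$-th eigenvalue of the Jacobi operator $X\mapsto-X''-K_\gamma X$ lies in $[\rho_j-b^2,\rho_j-a^2]$. This eigenvalue is zero for $r<j\leq3r$. Hence
\begin{equation}\label{ab}
a\leq1-\vartheta,\qquad1+\vartheta\leq b .
\end{equation}
Together with $b<a+1$ this yields
\begin{equation}\label{gaps}
\vartheta<a,\qquad\vartheta<\tfrac12,\qquad b<2-\vartheta .
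\end{equation}

Let $V'$ and $V''$ be the real spectral subspaces of $X\mapsto-X''$ for the intervals $[0,\frac14)$ and $[0,\frac94)$. Since $\vartheta<\frac12$ on every geodesic, neither $\frac14$ nor $\frac94$ is ever an eigenvalue. So $V'$ and $V''$ are vector bundles over $\G$ of ranks $r$ and $3r$.

The index form is negative definite on $V'$, because $\rho_r<a^2$ by (\ref{gaps}). Thus orthogonal projection gives $V'\cong V$. The index form is positive definite on the orthogonal complement of $V''$, because $\rho_{3r+1}>b^2$. It is non-positive on $V\oplus T\G$, so this bundle projects injectively to $V''$. The ranks agree, hence $V\oplus T\G\cong V''$.

Finally, $V'\otimes\C$ is spanned by fields $e^{-\mathrm i\theta_ls}X_l(s)$ with $X_l$ parallel. Their products with $1$, $e^{\mathrm is}$ and $e^{-\mathrm is}$ form a basis of $V''\otimes\C$. So multiplication is an isomorphism
\[
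V'\otimes\mathrm{Span}_\R\{1,\cos s,\sin s\}\to V''.
\]
It commutes with translations, and therefore $V''\cong V'\otimes(\R\oplus L_\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{hol} we have $\ch(T\G\otimes\C)=2\cosh(\omega)\,\ch(V_\C)$. Then (\ref{WW}) and (\ref{W}) give
\[
e^{\omega/2}\ch(W)=2\cosh(\omega/2)\,\ch(V_\C),\qquad\ch(T)=e^{-\omega}\ch(V_\C).
\]
The round metric satisfies (\ref{pinch}), so the same identities hold for it. Proposition \ref{main} now shows that $\ch(V_\C)-\ch(V_\C^0)=\frac\varepsilon2\omega^{i_0}$. Hence
\[
\ch(T)-\ch(T^0)=\frac\varepsilon2\,\omega^{i_0}(1-\omega),
\]
and Lemma \ref{top} finishes the proof.
\end{proof}

\subsection{Examples}

\begin{example}[Pinched metrics]\label{ex}
Let $a^2>0$ and $b^2$ be the minimum and the maximum of the sectional curvature of $g$. If $\frac14<a^2\leq b^2<\frac94$, then $b-a<1$. Suppose instead that $g$ is strictly quarter-pinched, that is, $b<2a$. The inequalities (\ref{ab}) were obtained without using $b-a<1$, and they give $a\leq1$. So again $b-a<a\leq1$. In both cases Theorem \ref{thmA} applies.
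\end{example}

\begin{example}[The second coefficient]
Let $g$ be an arbitrary Zoll metric on $S^d$ with $d\geq5$, and write $p_1(V)=v\,\omega^2$. Theorem \ref{thmB} gives $p_1(\G)=(d-5-2v)\,\omega^2$. By (\ref{RR}),
\[
\mu_k=\frac{2\,\nu_k^{d-1}}{(d-1)!}-\frac{d-5-2v}{12\,(d-3)!}\,\nu_k^{d-3}+O(k^{d-5}).
\]
Thus $\mu_k-\mu_k^0=O(k^{d-5})$ if and only if $v=-1$. We do not know whether a Zoll metric violating (\ref{pinch}) can have $v\neq-1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Atiyah} M. F. Atiyah, Bott periodicity and the index of elliptic operators, Quart. J. Math. Oxford 19 (1968), 113--140.

\bibitem{AS} M. F. Atiyah, G. B. Segal, The index of elliptic operators II, Ann. of Math. 87 (1968), 531--545.

\bibitem{BPS} S. Bai, D. Pomerleano, P. Seidel, $P$-adic Gamma classes and overconvergent Frobenius structures for quantum connections, arXiv:2509.26295.

\bibitem{BTZ} W. Ballmann, G. Thorbergsson, W. Ziller, Closed geodesics on positively curved manifolds, Ann. of Math. 116 (1982), 213--247.

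\bibitem{Besse} A. L. Besse, Manifolds all of whose Geodesics are Closed, Springer, 1978.

\bibitem{Bott} R. Bott, On the iteration of closed geodesics and the Sturm intersection theory, Comm. Pure Appl. Math. 9 (1956), 171--206.

\bibitem{BdM} L. Boutet de Monvel, Nombre de valeurs propres d'un op\'erateur elliptique et polyn\^ome de Hilbert--Samuel, S\'eminaire Bourbaki 1978/79, exp. 532, 120--131.

\bibitem{BG} L. Boutet de Monvel, V. Guillemin, The Spectral Theory of Toeplitz Operators, Ann. of Math. Studies 99, Princeton, 1981.

\bibitem{CGK} Y. Canzani, J. Galkowski, B. Keeler, Asymptotics for the spectral function on Zoll manifolds, arXiv:2211.09644.

\bibitem{CdV} Y. Colin de Verdi\`ere, Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques, Comment. Math. Helv. 54 (1979), 508--522.

\bibitem{DG} J. J. Duistermaat, V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, Invent. Math. 29 (1975), 39--79.

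\bibitem{GT} A. Givental, V. Tonita, The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum K-theory, arXiv:1106.3136.

\bibitem{Hingston} N. Hingston, Equivariant Morse theory and closed geodesics, J. Differential Geom. 19 (1984), 85--116.

\bibitem{Hsiang} W.-C. Hsiang, A note on free differentiable actions of $S^1$ and $S^3$ on homotopy spheres, Ann. of Math. 83 (1966), 266--272.

\bibitem{LS} L. Li, A. Strohmaier, The local counting function of operators of Dirac and Laplace type, J. Geom. Phys. 104 (2016), 204--228.

\bibitem{Petrie} T. Petrie, Smooth $S^1$ actions on homotopy complex projective spaces and related topics, Bull. Amer. Math. Soc. 78 (1972), 105--153.

\bibitem{RW} M. Radeschi, B. Wilking, On the Berger conjecture for manifolds all of whose geodesics are closed, Invent. Math. 210 (2017), 911--962.

\bibitem{Rez} A. G. Reznikov, The weak Blaschke conjecture for $\C P^n$, Invent. Math. 117 (1994), 447--454.

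\bibitem{W74} A. Weinstein, On the volume of manifolds all of whose geodesics are closed, J. Differential Geom. 9 (1974), 513--517.

\bibitem{W77} A. Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, Duke Math. J. 44 (1977), 883--892.

\bibitem{Yang} C. T. Yang, Odd-dimensional wiedersehen manifolds are spheres, J. Differential Geom. 15 (1980), 91--96.

\bibitem{Zelditch} S. Zelditch, Maximally degenerate Laplacians, Ann. Inst. Fourier 46 (1996), 547--587.

\end{thebibliography}

\end{document}
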